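# Whitehead's theorem fails for two-dimensional Peano continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a weak homotopy equivalence between two-dimensional Peano continua that are not homotopy equivalent. This answers a question of Brazas and Mitra in the least possible dimension. We also construct a three-dimensional cell-like Peano continuum that is not contractible, although all its homotopy groups vanish and its suspension is contractible. This answers questions of Eda, Karimov and Repovš and of Bestvina and Edwards.

## 1. Introduction

A *Peano continuum* is a compact, connected, locally connected metrizable space. We settle the following problems.

**Problem 1** (Brazas–Mitra [BM1, Problem 1.1]). Must a weak homotopy equivalence between finite-dimensional Peano continua be a homotopy equivalence?

**Problem 2** (Eda–Karimov–Repovš [EKR2, Problem 4.5]; also [KR2, Problem 5.1]). Is there a finite-dimensional noncontractible Peano continuum all of whose homotopy groups are trivial?

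**Problem 3** (Bestvina–Edwards [vMR, Problem D28]). Is there a noncontractible cell-like compactum whose suspension is contractible?

Here *cell-like* means of trivial shape, and the suspension is unreduced.

### Previous results

Problem 1 has a positive answer for one-dimensional Peano continua (Eda [E]) and for planar Peano continua (Kent [K]). Karimov and Repovš [KR2] constructed a noncontractible Peano continuum with trivial homotopy groups, but it is infinite-dimensional. Eda, Karimov and Repovš constructed a noncontractible, simply connected, cell-like Peano continuum of dimension two [EKR1], but it is not aspherical [EKR2]. Problems 1 and 2 are recorded as open in [BM2] (April 2026), where Problem 1 is described as the main problem of interest beyond computing higher homotopy groups.

For Problem 3, Karimov and Repovš [KR1] found a noncontractible cell-like compactum whose *reduced* suspension is contractible. We know of no earlier example for the unreduced suspension.

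### New results

**Theorem A.** There is a three-dimensional cell-like Peano continuum that has trivial homotopy groups and contractible suspension, but is not contractible.

**Theorem B.**

1. There is a simply connected two-dimensional Peano continuum in $\mathbb R^3$ with a self-map that is a weak homotopy equivalence but not a homotopy equivalence.
2. There is a weak homotopy equivalence $X_1\to X_0$ between two-dimensional Peano continua that are not homotopy equivalent by any map.

By the theorems of Eda and Kent, neither the dimension two nor the ambient dimension three in Theorem B can be lowered. We do not decide whether Problem 2 has a two-dimensional solution.

Whitehead's theorem fails even for spaces that are polyhedral outside a finite set.

**Theorem C.** For $p=2,3$, let $U_p$ be the shrinking wedge of countably many copies of the Moore space $S^2\cup_p e^3$. Join the wedge points of $U_2$ and $U_3$ by an arc. The map collapsing this arc is a weak homotopy equivalence, but its source and target are not homotopy equivalent.

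The proof of Theorem C also establishes a conjecture of Brazas on the homotopy groups of shrinking wedges (Corollary 5.2).

### The method

Our arguments can be compared with the idea behind the lower bound of Brazas and Pavešić for countable models [BP, Lemma 6.5]. They use maps from the infinite earring to test what a weak equivalence does to the wild set. If two wild points are identified, their earrings can be interleaved. In dimension one this leads to a contradiction, because an essential earring cannot slide from one point to another.

To defeat Whitehead's theorem, we fold the wild set without creating new infinite products. In Sections 3 and 4 we let one earring slide along the whole wild set. The homotopy groups then see the wild set only through homology, while the earring test still sees its homotopy type. In Section 5 we identify two wild points, the situation considered in [BP], and use coprime torsion to make the interleaving harmless.

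Acyclic complexes were already used in this subject in [KR1, KR2]. Following small essential loops through a contraction is also the spirit of [EKR1].

## 2. Preliminaries

The *shrinking wedge* of a sequence of based compacta is their wedge, topologized as a subspace of their product. Let $\mathbb E_n$ be the shrinking wedge of a sequence of $n$-spheres, with wedge point $b$. Write $\mathbb E=\mathbb E_1=C_1\cup C_2\cup\cdots$ for the infinite earring.

A map is *essential* if it is not null-homotopic. The *wild set* $\mathbf w_n(X)$ consists of those $x\in X$ for which some map $(\mathbb E_n,b)\to(X,x)$ is essential on every sphere.

**Lemma 2.1** ([BM1, Section 4]; compare [BP, Lemma 2.5]). A homotopy equivalence $X\to Y$ restricts to a homotopy equivalence $\mathbf w_n(X)\to\mathbf w_n(Y)$.

*Proof.* A homotopy equivalence sends essential spheres to essential spheres, and hence wild points to wild points. Apply this to the map, to a homotopy inverse, and to every stage of the two homotopies. ∎

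We use singular homology and the following standard facts [H, S]. They require no local hypotheses on the spaces.

**(F1)** The Künneth theorem holds. A homology isomorphism between simply connected spaces is a weak equivalence. More precisely, a map of simply connected spaces that is bijective on $H_k$ for $k\le m$ and onto on $H_{m+1}$ is bijective on $\pi_m$.

**(F2)** The van Kampen and Mayer–Vietoris theorems apply to double mapping cylinders. A map of diagrams $X\leftarrow A\to Y$ consisting of weak equivalences induces a weak equivalence of double mapping cylinders. If one of the two arrows is a closed cofibration, the natural map from the double mapping cylinder to the pushout is a homotopy equivalence.

Our examples are connected Hausdorff quotients of finite disjoint unions of Peano continua, so they are Peano continua. Each is a countable union of finite CW complexes, so its dimension is given by the countable closed sum theorem.

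## 3. Smashing with an earring

Attach an interval $[0,1]$ to $\mathbb E$ by identifying $0$ with $b$. Call the result $\mathbb E'$, and take the *free end* $1$ as its base point. Then $\mathbb E'$ is well-pointed.

For a finite connected CW complex $P$ with base vertex $*$, and for a based map $f:P\to Q$ of such complexes, put
$$T(P)=P\wedge\mathbb E',\qquad T(f)=f\wedge\mathrm{id}.$$
We identify $P$ with the closed subspace $\{x\wedge b:x\in P\}$ of $T(P)$. If $P$ is not a point, $T(P)$ is a Peano continuum of dimension $\dim P+1$.

**Theorem 3.1.** The space $T(P)$ is well-pointed and simply connected. Moreover:

1. If $f$ is an isomorphism on integral homology, then $T(f)$ is a weak homotopy equivalence.
2. If $T(f)$ is a homotopy equivalence, then so is $f$.

*Proof of the first assertion and of (1).* Both factors are well-pointed, so $P\vee\mathbb E'\to P\times\mathbb E'$ is a closed cofibration. Hence $T(P)$ is well-pointed and is homotopy equivalent to the mapping cone of this inclusion. The inclusion has path-connected domain and is onto on $\pi_1$. So $T(P)$ is simply connected.

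If $f$ is a homology isomorphism, so are $f\vee\mathrm{id}$ and $f\times\mathrm{id}$. The five lemma shows that $T(f)$ is a homology isomorphism, and (F1) applies. ∎

For (2) we need an earring test that works in a space with no essential loops. We obtain it by deleting the base point. We have
$$T(Q)\setminus\{*\}=(Q\setminus\{*\})\times(\mathbb E'\setminus\{1\}).$$
Let $\rho_Q:T(Q)\setminus\{*\}\to\mathbb E$ be the second projection, followed by collapsing $[0,1)$ to $b$.

Let $\Phi:Z\times\mathbb E\to T(Q)$ be a map. Put $\Phi_0(z)=\Phi(z,b)$ and
$$O=\{z\in Z:\Phi_0(z)\ne *\}.$$
For $z\in O$, the loop
$$\lambda_{z,j}=\rho_Q\circ\Phi(z,\cdot)|_{C_j}:C_j\to\mathbb E$$
is defined for all large $j$. Call $z$ *live* if $z\in O$ and $\lambda_{z,j}$ is essential for infinitely many $j$. Define
$$\Phi^\flat(z)=\begin{cases}\Phi_0(z)&\text{if $z$ is live},\\ *&\text{otherwise.}\end{cases}$$
The value $\Phi^\flat(z)$ depends only on the map $\Phi(z,\cdot)$.

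**Lemma 3.2.** If $Z$ is locally path-connected, then $\Phi^\flat$ is a continuous map $Z\to Q$.

*Proof.* Let $L$ be the set of live points.

First, $\Phi_0(L)\subset Q$. Indeed, $T(Q)\setminus Q$ is the union of the open sets $(Q\setminus\{*\})\times(C_i\setminus\{b\})$ and $(Q\setminus\{*\})\times(0,1)$. The map $\rho_Q$ sends each of these into a contractible subset of $\mathbb E$. If $\Phi_0(z)$ lies in one of them, so does $\Phi(\{z\}\times C_j)$ for all large $j$. Then $z$ is not live.

Next, let $\gamma:[0,1]\to O$ be a path. By the tube lemma, $\Phi(\gamma([0,1])\times C_j)$ misses $*$ for all large $j$. For these $j$, the loops $\lambda_{\gamma(0),j}$ and $\lambda_{\gamma(1),j}$ are freely homotopic. Thus $L$ is a union of path components of $O$. Since $O$ is open and $Z$ is locally path-connected, both $L$ and $O\setminus L$ are open in $Z$.

The closed sets $Z\setminus L$ and $Z\setminus(O\setminus L)$ cover $Z$. On the first, $\Phi^\flat$ is constant. On the second, it equals $\Phi_0$. So it is continuous. ∎

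*Proof of Theorem 3.1(2).* Let $g:T(P)\to T(Q)$ be any map, not necessarily based. Apply Lemma 3.2 to $\Phi(x,e)=g(x\wedge e)$, and call the result $g^\flat:P\to Q$. This operation has the following properties.

**(a)** $\mathrm{id}^\flat=\mathrm{id}$. Indeed, each $C_j$ is a retract of $\mathbb E$, so every $x\ne *$ is live.

**(b)** If $g\simeq g'$, then $g^\flat\simeq g'^\flat$. This is Lemma 3.2 with $Z=P\times[0,1]$.

**(c)** $(g\circ T(f))^\flat=g^\flat\circ f$ for every based map $f$ into $P$. This follows from $gT(f)(x\wedge e)=g(f(x)\wedge e)$.

**(d)** $(T(f)\circ g)^\flat=f\circ g^\flat$ for every based map $f:Q\to R$.

To check (d), note that $\rho_R\circ T(f)=\rho_Q$ wherever the left side is defined. Hence $x$ is live for $T(f)\circ g$ exactly when it is live for $g$ and $f(g(x))\neq *$. In that case both sides of (d) equal $f(g(x))$. In every other case both sides equal $*$.

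Now let $f:P\to Q$ be based, and let $h$ be a homotopy inverse of $T(f)$. Properties (a)–(d) give
$$h^\flat\circ f=(h\circ T(f))^\flat\simeq\mathrm{id}_P,\qquad f\circ h^\flat=(T(f)\circ h)^\flat\simeq\mathrm{id}_Q.$$
So $f$ is a homotopy equivalence. ∎

### Proof of Theorem A

Let $D$ be the two-complex of the presentation
$$\langle x,y\mid x^5(xy)^{-2},\ y^3(xy)^{-2}\rangle$$
of the binary icosahedral group. The matrix of exponent sums has rows $(3,-2)$ and $(-2,1)$, so its determinant is $-1$. Thus $D$ is acyclic but not simply connected. Put
$$X=T(D)=D\wedge\mathbb E'.$$
This is a three-dimensional Peano continuum. Theorem 3.1, applied to $D\to\{*\}$, shows that $X$ has trivial homotopy groups and is not contractible.

Let $X^{(k)}=D\wedge([0,1]\cup C_1\cup\dots\cup C_k)$. This finite complex is simply connected and acyclic, hence contractible. The natural retractions $X\to X^{(k)}$ are compatible and separate points. By compactness, $X\cong\varprojlim X^{(k)}$, so $X$ has trivial shape.

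Finally, $X$ is well-pointed, so its unreduced suspension is homotopy equivalent to its reduced suspension
$$\Sigma X\cong(\Sigma D)\wedge\mathbb E'.$$
The CW complex $\Sigma D$ is simply connected and acyclic, so it has a based contraction. Smashing this contraction with $\mathbb E'$ contracts $\Sigma X$. ∎

### Proof of Theorem B(1)

Let $P=S^1\vee S^1$, with $\pi_1(P)$ free on $x,y$. Let $f:P\to P$ induce
$$x\mapsto x^2yx^{-1}y^{-1},\qquad y\mapsto y.$$
Then $f$ is the identity on homology. Map $\pi_1(P)$ onto $\mathrm{Sym}(3)$ by sending $x$ to a three-cycle and $y$ to a transposition. This kills $x^2yx^{-1}y^{-1}$, so it sends the image of $f_*$ to a subgroup of order two. Thus $f_*$ is not onto. By Theorem 3.1, $T(f)$ is a weak equivalence but not a homotopy equivalence.

It remains to embed $T(P)=T(S^1)\vee T(S^1)$ in $\mathbb R^3=\mathbb C\times\mathbb R$. The space $T(S^1)$ is $(S^1\times\mathbb E)/(\{*\}\times\mathbb E)$ with a disc attached along $S^1\times\{b\}$. Realize $C_j$ as the plane circle with centre $(1/j,0)$ and radius $1/j$. Put $s(\theta)=(1-\cos\theta)/2$, and send
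$$(e^{i\theta},(\xi,\eta))\longmapsto\big((1+s(\theta)\xi)e^{i\theta},\ s(\theta)\eta\big).$$
Send the attached disc to the unit disc of $\mathbb C\times\{0\}$. This embeds $T(S^1)$ in the half-space $\operatorname{Re}z\le1$, and only the base point lies on the boundary plane. The union of the image with its reflection in that plane is homeomorphic to $T(P)$. ∎

## 4. Proof of Theorem B(2)

We now fold a wild graph by a map that is a homology isomorphism on a finite cover but changes a double coset.

### 4.1. A unit in a group ring

Let $\Gamma=\mathrm{Sym}(6)$ act on the two-element subsets $[ij]$ of $\{1,\dots,6\}$. Let $\Delta$ be the stabilizer of $[12]$, so that these subsets form a basis of $\mathbb Z[\Gamma/\Delta]$. Put
$$g_0=(23),\qquad g_1=(13)(24),\qquad x_i=g_i[12]-[12].$$
Thus $x_0=[13]-[12]$ and $x_1=[34]-[12]$.

**Lemma 4.1.** There is a unit $u\in\mathbb Z\Gamma$ with $ux_0=x_1$.

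*Proof.* We use a variant of the classical bicyclic units. Let $\tau=(14)(25)$, $\sigma=(56)$ and $\gamma=(15)(36)$, and put
$$\nu=(1-\tau)\gamma(1-\sigma)(1+\tau).$$
Since $(1+\tau)(1-\tau)=0$, we have $\nu^2=0$. So $u=1+\nu$ is a unit. Applying the four factors of $\nu$ from right to left gives
$$x_0\mapsto[13]+[34]-[12]-[45]\mapsto[46]-[45]\mapsto[34]-[14]\mapsto[34]-[13].$$
The last term is $x_1-x_0$. ∎

### 4.2. The fold

Let $K$ be a finite two-complex with one vertex and $\pi_1(K)=\Gamma$. Let $B$ be a finite wedge of circles with a surjection from $F_B=\pi_1(B)$ onto $\Delta$. Put $G=B\vee S^1$ and $F=\pi_1(G)=F_B*\langle t\rangle$.

Extend $F_B\to\Delta$ to $\alpha_0:F\to\Gamma$ by $\alpha_0(t)=g_0$. Its image contains all adjacent transpositions, so $\alpha_0$ is onto. Realize $\alpha_0$ by a cellular map $a_0:G\to K$.

For a cellular map $\varphi:G\to G$, put $a_1=a_0\varphi$ and $\alpha_1=\alpha_0\varphi_*$. Let $\tilde G_i$ be the pullback of the universal cover $\tilde K$ along $a_i$. Then $\varphi$ has a canonical $\Gamma$-equivariant lift $\tilde\varphi:\tilde G_1\to\tilde G_0$.

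**Lemma 4.2.** One can choose $\varphi$ so that $\varphi|_B=\mathrm{id}$, $\alpha_1(t)=g_1$, and $\tilde\varphi$ is a homology isomorphism. In particular, $\tilde G_1$ is connected and $\alpha_1$ is onto.

*Proof.* The graph $\tilde G_0$ is connected and has vertex set $\Gamma$. The preimage $\tilde B$ of $B$ has $H_0(\tilde B)=\mathbb Z[\Gamma/\Delta]$. The only nonzero relative homology group is $H_1(\tilde G_0,\tilde B)=\mathbb Z\Gamma\cdot e_0$, where $e_0$ is the lift of $t$ starting at the vertex $1$. The boundary of $e_0$ in $H_0(\tilde B)$ is $x_0$.

The boundary of $ue_0$ in $H_0(\tilde B)$ is therefore $x_1$. Adding a suitable chain in $\tilde B$ to $ue_0$ gives a cellular $1$-chain with boundary $g_1-1$. This chain is carried by an edge path from $1$ to $g_1$: it differs from any such path by a cycle, and every cycle in a connected graph is represented by a based loop.

Let $\omega$ be the projection of this path to $G$. Define $\varphi$ to be the identity on $B$ and to send $t$ to $\omega$. Then $\alpha_1(t)=g_1$. The lift $\tilde\varphi$ is the identity on $\tilde B$. The map it induces on relative first homology is right multiplication by $u$ on $\mathbb Z\Gamma$, which is bijective. The five lemma completes the proof. ∎

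Fix such a map $\varphi$.

### 4.3. The weak equivalence

For $i=0,1$, let $Y_i$ be the double mapping cylinder of
$$G\times\mathbb E\longleftarrow G\xrightarrow{\ a_i\ }K,$$
where the left map is $x\mapsto(x,b)$. We identify $G$ with $G\times\{b\}\subset Y_i$. The maps $\varphi\times\mathrm{id}$, $\varphi$ and $\mathrm{id}_K$ define $f:Y_1\to Y_0$.

**Lemma 4.3.** The map $f$ is a weak homotopy equivalence.

*Proof.* By (F2), we may replace $\mathbb E$ by a based CW approximation $E$. Put $\Pi=\pi_1(E)$. Since $\alpha_i$ is onto, van Kampen's theorem identifies both fundamental groups with $\Gamma\times\Pi$, and $f$ induces the identity.

The universal covers are the double mapping cylinders of
$$\tilde G_i\times\tilde E\longleftarrow\tilde G_i\times\Pi\longrightarrow\tilde K\times\Pi.$$
The lift of $f$ is $\tilde\varphi\times\mathrm{id}$ on the first two terms and the identity on the third. By Lemma 4.2, Künneth and Mayer–Vietoris, it is a homology isomorphism. Now apply (F1). ∎

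Next we mark $B$ with a null sequence of two-spheres, as in [BM1, Section 5]. Choose a dense sequence $(d_j)$ in $B$. Writing $S_j^2$ for the spheres of $\mathbb E_2$, put
$$B^*=(B\times\{b\})\cup\bigcup_j\big(\{d_j\}\times S_j^2\big)\subset B\times\mathbb E_2,\qquad X_i=Y_i\cup_BB^*.$$
The spaces $B^*$ and $X_i$ are two-dimensional Peano continua.

We can also describe $X_i$ as the pushout of
$$Y_i\longleftarrow B\times\mathbb E\longrightarrow(B\times\mathbb E)\cup_BB^*.$$
The left arrow is the composite of the closed cofibrations $B\times\mathbb E\subset G\times\mathbb E\subset Y_i$. Also, $f$ is the identity on $B\times\mathbb E$. By (F2), extending $f$ by the identity of $B^*$ gives a weak equivalence $X_1\to X_0$.

### 4.4. The spaces are not homotopy equivalent

**Lemma 4.4.** We have $\mathbf w_1(X_i)=G$ and $\mathbf w_2(X_i)=B$. The kernel of $\pi_1(G)\to\pi_1(X_i)$ is $\ker\alpha_i$.

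*Proof.* The open set $X_i\setminus G$ is locally contractible, so it contains no wild points.

The projection $G\times\mathbb E\to\mathbb E$ extends to $X_i$ by the constant value $b$. So every circle $\{x\}\times C_j$ is essential, and $\mathbf w_1(X_i)=G$.

Likewise, the projection $B^*\to\mathbb E_2$ extends to $X_i$, so the attached two-spheres are essential. For each $x\in B$, a subsequence of them converges to $x$. Joining them to $x$ by short paths in $B$ shows that $x\in\mathbf w_2(X_i)$.

A point of $G\setminus B$ has the open neighbourhood $(G\setminus B)\times(\mathbb E\cup[0,1))$, which is homotopy equivalent to $\mathbb E$. One-dimensional compact metric spaces have trivial $\pi_2$ [CF], so such a point is not in $\mathbf w_2(X_i)$.

Finally, $X_i$ retracts onto $K$, and the inclusion of $G$ is homotopic to $a_i$. This gives the kernel. ∎

**Lemma 4.5.** If $\theta$ is an automorphism of $F$ with $\theta(F_B)=F_B$, then $\theta(t)\in F_Bt^{\pm1}F_B$.

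*Proof.* Write $\theta(t)=csd$, where $c,d\in F_B$ and the reduced word $s$ begins and ends with a letter $t^{\pm1}$. Since $F_B$ and $s$ generate $F$, we can write
$$t=c_0s^{k_1}c_1\cdots s^{k_r}c_r,$$
with $r\ge1$, all $k_j\neq0$, all $c_j\in F_B$, and $c_1,\dots,c_{r-1}\ne1$. The reduced form of each $s^{k_j}$ begins and ends with $t^{\pm1}$ and is at least as long as $s$. No cancellation occurs between the displayed factors. Hence $s$ has length one. ∎

Suppose that $h:X_1\to X_0$ is a homotopy equivalence. By Lemmas 2.1 and 4.4, it restricts to homotopy equivalences $G\to G$ and $B\to B$. Changing the base point along a path in $B$, we obtain an automorphism $\theta$ of $F$ with
$$\theta(F_B)=F_B,\qquad\theta(\ker\alpha_1)=\ker\alpha_0.$$
So there is an automorphism $\psi$ of $\Gamma$ with $\psi\alpha_1=\alpha_0\theta$. It satisfies $\psi(\Delta)=\Delta$. Since $g_0=g_0^{-1}$, Lemma 4.5 gives $\psi(g_1)\in\Delta g_0\Delta$.

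It follows that the index $[\Delta:\Delta\cap g\Delta g^{-1}]$ is the same for $g=g_0$ and $g=g_1$. This index is the size of the $\Delta$-orbit of $g[12]$. But the orbit of $[13]$ has eight elements and the orbit of $[34]$ has six. This contradiction proves Theorem B(2). ∎

## 5. Identifying two wild points

### 5.1. Homotopy groups of shrinking wedges

Let $A_1,A_2,\dots$ be finite simply connected based CW complexes. Let $V_j$ be the shrinking wedge of the $A_i$ with $i\ge j$, and put $V=V_1$. Thus $V_j=A_j\vee V_{j+1}$. Eda and Kawamura [EK] proved that if all $A_i$ are $(n-1)$-connected, with $n\ge2$, then $V$ is $(n-1)$-connected and $\pi_n(V)\cong\prod_i\pi_n(A_i)$.

For a based CW complex $A$, a based space $Y$ and $m\geq2$, put
$$N_m(A,Y)=\ker\big(\pi_m(A\vee Y)\to\pi_m(Y)\big).$$
By (F2), this group is unchanged when $Y$ is replaced by a CW approximation. So it can be computed by ordinary homotopy theory.

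Let $r_j:V\to V_j$ be the retraction. For $f:S^m\to V$, define
$$\Theta_j[f]=[r_jf]-[r_{j+1}f]\in N_m(A_j,V_{j+1})\subset\pi_m(V_j).$$
The next proof uses the infinite concatenations of [EK] and [Br].

**Proposition 5.1.** For $m\ge2$, the homomorphism
$$\Theta=(\Theta_j):\pi_m(V)\longrightarrow\prod_{j\ge1}N_m(A_j,V_{j+1})$$
is an isomorphism, natural for sequences of based maps $A_j\to A_j'$. Its inverse is infinite concatenation.

*Proof.* Naturality is clear. Suppose that $\Theta[f]=0$. For each $j$, choose a based homotopy from $r_jf$ to $r_{j+1}f$ inside $V_j$, and run it during the interval $[1-2^{1-j},1-2^{-j}]$. Every neighbourhood of the wedge point contains $V_j$ for large $j$. So these homotopies extend continuously by the constant map at time $1$, and $[f]=0$.

Conversely, let $f_j:S^m\to V_j$ represent elements of $N_m(A_j,V_{j+1})$. Their infinite concatenation $f=f_1+f_2+\cdots$ is continuous for the same reason. Fix $j$ and write
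$$[f]=[f_1]+\dots+[f_j]+[f'],$$
where $f'$ has image in $V_{j+1}$. Then $\Theta_j[f']=0$. For $i<j$, the map $r_{i+1}f_i$ is null-homotopic in $V_{i+1}$, so $\Theta_j[f_i]=0$. Finally, $\Theta_j[f_j]=[f_j]$. Hence $\Theta[f]=([f_j])_j$. ∎

**Corollary 5.2** (conjectured in [Br, Conjecture 1.3]). If all $A_j$ are $(n-1)$-connected, with $n\ge2$, then
$$\pi_{2n-1}(V)\cong\prod_j\pi_{2n-1}(A_j)\ \oplus\ \prod_j\Big(\pi_n(A_j)\otimes\prod_{k>j}\pi_n(A_k)\Big).$$
The kernel of $\pi_{2n-1}(V)\to\prod_j\pi_{2n-1}(A_j)$ consists exactly of the infinite sums $\sum_jw_j$, where $w_j$ is a finite sum of Whitehead products of elements of $\pi_n(A_j)$ with elements of $\pi_n(V_{j+1})$. In particular, $\pi_3(\mathbb E_2)\cong\mathbb Z^{\mathbb N}$.

*Proof.* For $(n-1)$-connected $A$ and $Y$, the classical wedge formula [W] gives
$$N_{2n-1}(A,Y)=\pi_{2n-1}(A)\oplus\big(\pi_n(A)\otimes\pi_n(Y)\big).$$
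The second summand is embedded by the Whitehead product and is the kernel of the projection to $\pi_{2n-1}(A)$. Apply Proposition 5.1, noting that $[f]$ and $\Theta_j[f]$ have the same image in $\pi_{2n-1}(A_j)$. ∎

### 5.2. Proof of Theorem C

Put $M_p=S^2\cup_pe^3$ and $M=M_2\vee M_3$. Let $\hat U$ be the space obtained by joining $U_2$ and $U_3$ by an arc, and let $c:\hat U\to U=U_2\vee U_3$ collapse the arc. The set $\mathbf w_2(\hat U)$ has two points and $\mathbf w_2(U)$ has one. By Lemma 2.1, these spaces are not homotopy equivalent.

Interleaving the summands exhibits $U$ as the shrinking wedge of copies of $M$. All these spaces are simply connected. Let $\iota:U\to U_2\times U_3$ be the inclusion. It suffices to show that $\iota c$ and $\iota$ are weak equivalences.

We use two classical facts. First, the homotopy fibre of $A\vee Y\to Y$ is naturally weakly equivalent to
$$A\rtimes\Omega Y=(A\times\Omega Y)/(\{*\}\times\Omega Y).$$
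Since $A\vee Y\to Y$ has a section, $N_m(A,Y)\cong\pi_m(A\rtimes\Omega Y)$. The fibre is simply connected when $A$ is, and
$$\tilde H_k(M_p\rtimes\Omega Y)\cong H_{k-2}(\Omega Y;\mathbb Z/p).\tag{1}$$

Second, let $\mathcal C_p$ be the Serre class of abelian groups annihilated by some power of $p$. It is closed under tensor and torsion products. It also contains the positive-degree group homology of each of its members, by the Künneth formula for finite subgroups and passage to direct limits. By Serre's theorem, a connected simple space has all homotopy groups in $\mathcal C_p$ if and only if it has all reduced homology groups in $\mathcal C_p$.

*The map $\iota c$.* By (1), $N_m(M_p,U_p)\in\mathcal C_p$. By Proposition 5.1, $\pi_m(U_p)$ is a product of copies of this one group, so it also lies in $\mathcal C_p$. Hence the reduced homology groups of $U_p$ and of $\Omega U_p$ lie in $\mathcal C_p$. The mixed Künneth terms for $U_2\times U_3$ therefore vanish. So $\iota c$ is a homology isomorphism, and hence a weak equivalence.

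For the same reason, the projection
$$\Omega U_2\times\Omega U_3\longrightarrow\Omega U_p\tag{2}$$
is an isomorphism on homology with coefficients in $\mathbb Z/p$.

*The map $\iota$.* The inclusions $U_p\subset U$ show that $\iota$ is onto on all homotopy groups. Let $m\ge2$, and assume inductively that $\iota$ is bijective on $\pi_k$ for $k<m$. Then $\Omega\iota$ is an $(m-1)$-connected map. So, with any coefficients, it is bijective on homology in degrees at most $m-2$ and onto in degree $m-1$.

The retractions $M\to M_p$ and $U\to U_p$ induce a map
$$M\rtimes\Omega U\longrightarrow(M_2\rtimes\Omega U_2)\times(M_3\rtimes\Omega U_3).$$
By (1) and Künneth, its effect on $\tilde H_k$ is
$$\bigoplus_{p=2,3}H_{k-2}(\Omega U;\mathbb Z/p)\longrightarrow\bigoplus_{p=2,3}H_{k-2}(\Omega U_p;\mathbb Z/p).$$
By (2) and the inductive hypothesis, this is bijective for $k\le m$ and onto for $k=m+1$. So (F1) gives
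$$N_m(M,U)\cong N_m(M_2,U_2)\times N_m(M_3,U_3).$$
By Proposition 5.1 and its naturality, $\iota$ is bijective on $\pi_m$. This completes the induction and the proof. ∎
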